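# Current-carrying states in mesoscopic superconductor/insulator superlattices at arbitrary barrier transparency and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the self-consistent problem of the supercurrent across a clean superconducting superlattice with $p_0^{-1}\ll a\ll\xi_0$, where $a$ is the layer thickness, $p_0$ the Fermi momentum and $\xi_0$ the coherence length. The solution covers any barrier transparency $D<1$, any phase difference $\phi$ and any temperature, with corrections of relative order $(a/\xi_0)^2$. The stack is equivalent to a uniform superconductor with superflow momentum $\sin(\phi/2)/a$ and an explicit velocity distribution. The previously predicted reduction of the Josephson current by the factor $a/\xi_0$ does not occur. For tunnel barriers the current exceeds the Ambegaokar-Baratoff value by a factor of order $\xi_0/a$. For $a\ll\sqrt D\,\xi_0$ it saturates at about $\sqrt D$ times the bulk depairing current. We find the phase difference at which superconductivity disappears, and we treat intrabarrier exchange interactions to all orders in $D$. To first order in $D$, we also obtain the current for arbitrary layer thickness, mean free path and atomic-scale thickness mismatch.

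PACS numbers: 74.50.+r, 74.78.Fk, 74.25.Sv

## I. Introduction

Stacks of superconducting (S) films separated by insulating or semiconducting barriers serve as compact Josephson arrays and as artificial models of layered superconductors. Their performance is limited by the critical current $j_c$ across the layers. When the layer thickness $a$ is much larger than $\xi_0=v_0/2\pi T_{c0}$, each barrier obeys the Ambegaokar-Baratoff (AB) relation [1]. Here $v_0$ is the Fermi velocity, $T_{c0}$ is the bulk critical temperature, and $\hbar=k_B=1$.

The mesoscopic regime $p_0^{-1}\ll a\ll\xi_0$ was studied microscopically by Kuplevakhsky and co-workers [2,3]. Working to first order in the transparency $D$, Ref. [2] predicts that $j_c$ is reduced by a factor proportional to $a/\xi_0$. That result is claimed for $D$ small compared with the BCS coupling constant and for temperatures below a certain $T^*$. The range $T^*\le T<T_c$ and the effect of impurities are left open. A later theory of the same system [4] assumes $a\gg\xi_0$ and $T$ close to $T_{c0}$.

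Other work shows that coherence between barriers matters. Resonances control the current through a double barrier [5], and with three barriers the interference survives averaging over channels [6,7]. Coherent tunneling between two-dimensional sheets has long been described by tight-binding models [8]. For a weakly paired Fermi gas in a periodic potential, the linear superfluid response is given by the normal-state effective mass [9], and the critical velocity has been computed numerically [10]. To our knowledge, the nonlinear self-consistent problem of the mesoscopic superlattice has not been solved at arbitrary $D$, and the prediction of Ref. [2] has not been reexamined.

We do both here. Section II formulates the problem in terms of Bloch states. Section III corrects the first-order current and then derives the solution to all orders in $D$, with an error estimate. Section IV extends it to barriers with exchange interaction, and Sec. V collects the results and their limitations.

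## II. Mathematical formalism

We consider an infinite stack of identical $s$-wave layers separated by identical symmetric specular barriers, in zero magnetic field. The layers are clean unless stated otherwise. A channel is labeled by the cosine $t$ of the angle of incidence and has normal velocity $v=v_0t$. The barrier transparency is $D(t)=1-R(t)$.

The maximum $D_m$ of $D(t)$ is bounded away from unity and is otherwise arbitrary. We assume that $D(t)/D_m$ is bounded below by a fixed positive function of $t$. Our main example is the barrier $V\delta(x)$, for which

$$D(t)=\frac{t^2}{t^2+Z^2}\ge t^2D_m,\qquad Z=\frac{V}{v_0}.\tag{1}$$

A barrier of finite width enters only through its scattering amplitudes.

As in Ref. [2], we use weak-coupling BCS theory in the quasiclassical limit $p_0a\to\infty$. The coupling constant is $\lambda=|g|N(0)$, where $N(0)$ is the one-spin density of states. Sums over Matsubara frequencies $\omega>0$ are cut off at $\omega_D$, and the cutoff is dropped in convergent sums.

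In this limit the spectrum is linearized and the scattering amplitudes are taken at the Fermi energy. Let $\chi$ be the sum of $p_0ta$ and the phase of the transmission amplitude. It varies rapidly with $t$, so it can be averaged uniformly at fixed $t$. This phase is the *same in all layers*, and the averaging preserves the interference between them.

In layer $n$ the pair potential is $e^{in\phi}\Delta(x)$, with $0<x<a$. We do not assume that $\Delta(x)$ is constant. Let $s$ be the distance traveled from the last barrier, so that $s=x$ for right-movers and $s=a-x$ for left-movers. The Andreev Hamiltonian [11] is

$$H=\begin{pmatrix}-iv\partial_s&\hat\Delta(s)\\ \hat\Delta^*(s)&iv\partial_s\end{pmatrix},\qquad \hat\Delta(s)={\rm diag}\,[\Delta(s),\Delta(a-s)].\tag{2}$$

The particle and hole components $\Psi_\pm$ have Bloch phases $q\pm\phi/2$ per period. Matching at the barriers gives

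$$\Psi_\pm(0)=e^{i\chi}S(q\pm\phi/2)\,\Psi_\pm(a),\qquad S(q)=\begin{pmatrix}\sqrt D\,e^{-iq}&i\sqrt R\\ i\sqrt R&\sqrt D\,e^{iq}\end{pmatrix}.\tag{3}$$

Write $H=H_N+\check\Delta$ and $G_N=(i\omega-H_N)^{-1}$. The number of channels per unit area is $\pi N(0)v_0\,t\,dt$. Let $N(0)f$ be the free energy per unit volume of superconductor, measured from the normal state. Then

$$f=\frac{\overline{|\Delta|^2}}{\lambda}-2\pi T\sum_{\omega>0}\Big\langle\frac va\,{\rm Re\,Tr}\ln(1-G_N\check\Delta)\Big\rangle,\qquad j=2eaN(0)\frac{\partial f}{\partial\phi}.\tag{4}$$

The bar denotes the average over a layer. Angular brackets denote the uniform average over $0<t<1$ and over the phases $q$ and $\chi$. Self-consistency means that $f$ is stationary with respect to $\Delta(x)$, so the derivative in Eq. (4) may be taken at fixed $\Delta(x)$.

The matrix $S(q)$ has eigenvalues $e^{i\nu\theta}$, with $\nu=\pm1$. Its real orthonormal eigenvectors ${\bf e}_\nu$ are those of the case $D=0$ rotated by an angle $\alpha/2$, where

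$$\cos\theta=\sqrt D\cos q,\qquad \tan\alpha=\sqrt{D/R}\,\sin q,\qquad 0<\theta<\pi.\tag{5}$$

A label $\pm$ will indicate evaluation at $q\pm\phi/2$. The normal-state modes are ${\bf e}^\pm_\nu\exp(i\xi^\pm_{\nu n}s/v)$, with

$$\xi^\pm_{\nu n}=\frac va\,(2\pi n-\chi-\nu\theta_\pm).\tag{6}$$

Summing over $n$, averaging over $\chi$ and multiplying by $v/a$ amounts to the integration $\int d\xi/2\pi$.

The matrix element of $\check\Delta$ between the particle mode $(\nu,n'+n)$ and the hole mode $(\nu',n')$ is

$$\Delta^n_{\nu\nu'}=\overline{e^{-2iA^n_{\nu\nu'}s/v}\,\big({\bf e}^+_\nu,\hat\Delta(s)\,{\bf e}^-_{\nu'}\big)},\qquad A^n_{\nu\nu'}=\frac{v}{2a}\,(2\pi n-\nu\theta_++\nu'\theta_-).\tag{7}$$

Here $2A^n_{\nu\nu'}$ is the mismatch of the two levels. Parseval's identity reads

$$\frac12\sum_{\nu\nu'n}|\Delta^n_{\nu\nu'}|^2=\overline{|\Delta|^2}.\tag{8}$$

## III. Superlattices with nonmagnetic barriers

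We first find the current to first order in $D$, for arbitrary $a$. By stationarity it suffices to use the pair potential of decoupled layers, whose modulus is the bulk gap $\Delta_0(T)$. The dependence on $\phi$ comes from paths that cross one barrier twice, so the other barriers may be taken as opaque.

Label the two adjacent layers $i=1,2$. We allow their phases $\chi_i$ to differ, as they do when the thicknesses differ on the atomic scale. At energy $i\omega$, a round trip in layer $i$ multiplies the particle-hole amplitude by

$$U_i=-e^{2i\chi_i}e^{-2\kappa\hat g_i},\qquad \hat g_i=\frac1\Omega\begin{pmatrix}\omega&i\Delta_i\\-i\Delta_i^*&-\omega\end{pmatrix},\tag{9}$$

where $\Omega=(\omega^2+\Delta_0^2)^{1/2}$ and $\kappa=a\Omega/v$. Up to a factor independent of $\phi$, the determinant in Eq. (4) is the secular determinant

$$\det\begin{pmatrix}1-\sqrt R\,U_1&i\sqrt D\,U_2\\ i\sqrt D\,U_1&1-\sqrt R\,U_2\end{pmatrix}.$$

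To first order, the part of its logarithm that involves both layers is $D\,{\rm tr}[U_1(1-U_1)^{-1}U_2(1-U_2)^{-1}]$. Since $\hat g_i^2=1$, the matrix $U_i(1-U_i)^{-1}$ is a scalar plus $\frac12P(\chi_i)\hat g_i$, with

$$P(\chi)=\frac{\sinh2\kappa}{\cosh2\kappa+\cos2\chi}=\sum_{n=-\infty}^{\infty}(-1)^ne^{-2|n|\kappa+2in\chi}.\tag{10}$$

We use ${\rm tr}\,\hat g_1\hat g_2=2(\omega^2+\Delta_0^2\cos\phi)/\Omega^2$ and average over the common phase. This gives

$$j=2\pi eN(0)v_0T\sum_{\omega>0}\frac{\Delta_0^2}{\Omega^2}\int_0^1dt\,tD(t)K\,\sin\phi,\qquad K=\frac{\sinh4\kappa}{\cosh4\kappa-\cos2(\chi_1-\chi_2)}.\tag{11}$$

The value $K=1$ corresponds to the AB relation.

Nonmagnetic impurities with mean free path $l$ can be included in the Born approximation. The phase-averaged Green's function of a decoupled layer is the bulk one. The self-energy therefore multiplies $\omega$ and $\Delta_0$ by the common factor $1+v_0/2l\Omega$, which leaves $\hat g_i$ unchanged. There are no vertex corrections, because impurities in different layers are independent. For identical layers we thus have, at any $a$, $l$ and $T$,

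$$K=\coth2\kappa,\qquad 2\kappa=\frac1t\Big(\frac{2a\Omega}{v_0}+\frac al\Big).\tag{12}$$

Equation (8) of Ref. [2] has $\tanh2\kappa$ in place of $\coth2\kappa$. This is the origin of its factor $a/\xi_0$.

The disagreement can be checked within Ref. [2] itself. Near $T_{c0}$, its current formula contains the squared modulus of the normal-state Green's function. By its Eq. (17), that function is proportional to $\sin k(a-x)\sin k(a+x')/\sin^2ka$, with $ka=p_0ta+i\kappa$. The spatial integrals of the numerator give $\sinh^22\kappa$, while the denominator averages to

$$\int_0^{2\pi}\frac{d\chi}{2\pi}\,\frac1{|\sin(\chi+i\kappa)|^4}=\frac{4\cosh2\kappa}{\sinh^32\kappa}.\tag{13}$$

The product is again proportional to $\coth2\kappa$.

In Eq. (11), $\tanh2\kappa$ is the smallest possible value of $K$. It is reached when the levels of one layer lie midway between those of the other. In a periodic stack the levels coincide and $K$ is maximal. If the thicknesses fluctuate slightly, independently and with the same distribution, the ensemble average $\mathsf E$ gives

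$$\mathsf E K=\sum_{n=-\infty}^{\infty}e^{-4|n|\kappa}\,\big|\mathsf E\,e^{2inp_0ta}\big|^2,\qquad 1\le\mathsf EK\le\coth2\kappa.\tag{14}$$

Thus impurities and thickness fluctuations can bring the mean first-order coupling down to the AB value, but not below it.

Equation (12) diverges as $a\to0$, so the mesoscopic regime requires all orders in $D$. We return to clean identical layers and introduce

$$\epsilon=a/\xi_0\ll1,\qquad \mu=\sqrt{D_m}\,|\sin(\phi/2)|.$$

We admit all profiles with $|\Delta(x)|\le M$, where $M$ is a fixed multiple of $T_{c0}$ larger than the bulk gap. The constants $C$, and those implied by $O(\cdot)$, may depend on $T/T_{c0}>0$, on $M/T_{c0}$ and on the bounds assumed for $D(t)$ in Sec. II. They may also contain powers of $1/\lambda$. They do not depend on $a$, on $\phi$, or on how small $D_m$ is.

We call the two elements $\Delta_\nu\equiv\Delta^0_{\nu\nu}$ resonant. For them $A=-\nu\delta$, with $\delta=v(\theta_+-\theta_-)/2a$. By Eq. (5), all other elements have

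$$|A|\ge A_*=(v/a)\arccos\sqrt{D_m}.$$

Split $\check\Delta=\check\Delta_r+X$ into resonant and nonresonant parts. Let $\sigma^2=\frac12\sum'|\Delta^n_{\nu\nu'}|^2$, where the prime omits the resonant elements.

The operator $H_N+\check\Delta_r$ consists of $2\times2$ blocks. Integration over $\xi$ shows that its free energy is $\frac12\sum_\nu F(|\Delta_\nu|,\delta)$, where

$$F(\Delta,\delta)=\frac{\Delta^2}{\lambda}-4\pi T\sum_{\omega>0}{\rm Re}\Big[\sqrt{(\omega+i\delta)^2+\Delta^2}-\omega\Big].\tag{15}$$

We also need the coefficient of $\Delta^2$ in $F(\Delta,A)$,

$$\Lambda(A)=\frac1\lambda-2\pi T\sum_{\omega>0}\frac{\omega}{\omega^2+A^2}.$$

It increases with $|A|$ from $\ln(T/T_{c0})$ to $1/\lambda$.

Now put $H_y=H_N+\check\Delta_r+yX$ and $G_y=(i\omega-H_y)^{-1}$. Apply Taylor's formula in $y$ to the trace in Eq. (4). The first derivative vanishes at $y=0$, since $G_y$ is then diagonal in $(\nu,n)$. The second derivative is $-{\rm Tr}(G_yX)^2$. Adding and subtracting ${\rm Tr}(G_NX)^2$, and using Eq. (8), we obtain the identity

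$$f=\Big\langle\frac12\sum_\nu F(|\Delta_\nu|,\delta)+\frac12{\sum}'|\Delta^n_{\nu\nu'}|^2\Lambda(A^n_{\nu\nu'})+r\Big\rangle,\tag{16}$$

$$r=2\pi T\sum_{\omega>0}\frac va\,{\rm Re}\int_0^1dy\,(1-y)\big\langle{\rm Tr}(G_yX)^2-{\rm Tr}(G_NX)^2\big\rangle_\chi .$$

To bound $r$, note that $\|G_y\|\le1/\omega$ and $\|\check\Delta_r+yX\|\le M$. Dyson's equation then gives $G_y=G_N+G_NYG_N$ with $\|Y\|\le M(1+M/\omega)$. Hence the difference of traces is at most $CM/\omega$ times the squared Hilbert-Schmidt norm of $|G_N|^{1/2}X|G_N|^{1/2}$. After averaging over $\chi$ and multiplying by $v/a$, this squared norm becomes

$$2{\sum}'|\Delta^n_{\nu\nu'}|^2\int\frac{d\xi}{2\pi}\,\frac1{|\omega+i(\xi+A^n_{\nu\nu'})|\,|\omega+i(\xi-A^n_{\nu\nu'})|}\le\frac{C\sigma^2}{\sqrt{\omega(\omega+A_*)}}.$$

The frequency sum converges, and

$$|r|\le C\sigma^2(1+A_*/T)^{-1/2}.\tag{17}$$

The last two terms in Eq. (16) are therefore at least $\sigma^2k(A_*)$, where $k(A)=\Lambda(A)-C(1+A/T)^{-1/2}$. The function $k$ is bounded and increasing, and it tends to $1/\lambda$. For small $\epsilon$ we thus have $\langle k(A_*)\rangle\ge1$.

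The same argument can be run with no element treated as resonant. It then gives $f\ge\overline{|\Delta|^2}\,\langle k(\min\{|\delta|,A_*\})\rangle$. From Eq. (5),

$$\cos\theta_--\cos\theta_+=2\sqrt D\sin q\sin\frac\phi2,\qquad \tan\alpha_+-\tan\alpha_-=2\sqrt{\frac DR}\cos q\sin\frac\phi2.\tag{18}$$

In particular $|\delta|\ge(v/a)\sqrt D\,|\sin q\sin(\phi/2)|$. So $f>0$ for every nonzero profile once $\mu/\epsilon$ exceeds a constant. A superconducting equilibrium state requires $\mu\le C\epsilon$, which we assume from now on.

Next we determine the profile. Write $\Delta(x)=\Delta+\eta(x)$, with $\Delta\ge0$, $\bar\eta=0$ and $\|\eta\|^2=\overline{|\eta|^2}$. Put $\vartheta=(\theta_+-\theta_-)/2$. By Eq. (18), both $\vartheta$ and $\alpha_+-\alpha_-$ are $O(\mu)$.

In Eq. (7), the constant part of the profile contributes to $\Delta_\nu$ a term of modulus

$$\Delta\,\frac{\sin\vartheta}{\vartheta}\cos\frac{\alpha_+-\alpha_-}{2}.$$

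The part $\eta$ contributes $O(\mu\|\eta\|)$, because it has zero mean. With Eq. (8), this gives

$$|\Delta_\nu|^2=\Delta^2+O(E),\qquad\sigma^2=\|\eta\|^2+O(E),\qquad E=\mu^2\Delta^2+\mu\Delta\|\eta\|+\mu^2\|\eta\|^2.\tag{19}$$

Since $\partial F/\partial\Delta^2$ is bounded, Eq. (16) implies

$$f\ge\langle F(\Delta,\delta)\rangle+\tfrac12\|\eta\|^2-C\mu^2\Delta^2.\tag{20}$$

For $\eta=0$ it also implies $f\le\langle F(\Delta,\delta)\rangle+C\mu^2\Delta^2$. The equilibrium profile cannot have a higher free energy than the constant profile with the same mean. It therefore satisfies $\|\eta\|\le C\mu\Delta$ and $\sigma\le C\mu\Delta$, and its free energy is $\langle F(\Delta,\delta)\rangle+O(\mu^2\Delta^2)$.

To simplify $\delta$, let $\bar\theta=(\theta_++\theta_-)/2$. Equations (5) and (18) give

$$\sin\vartheta\sin\bar\theta=\sqrt D\sin q\sin(\phi/2),\qquad \cos\vartheta\cos\bar\theta=\sqrt D\cos q\cos(\phi/2).$$

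Hence $\sin^2\bar\theta=1-D\cos^2q+O(\mu^2)$, and

$$\delta=pw\,[1+O(\mu^2)],\qquad p=\frac{\sin(\phi/2)}{a},\qquad w=v_0tu,\qquad u=\frac{\sqrt D\sin q}{\sqrt{1-D\cos^2q}}.\tag{21}$$

Note that $\phi$ itself need not be small.

It remains to differentiate. Differentiating with respect to the overall scale of $\Delta(x)$ leaves the order of each correction unchanged, and stationarity then gives the gap equation.

Under $\partial/\partial\phi$, the angles $\theta_\pm$ and $\alpha_\pm$ change at a rate $O(\sqrt{D_m})$. The matrix elements (7) then change at a rate $O(\sqrt{D_m}\Delta)$ in the norm (8), and the levels (6) at a rate $O(v\sqrt{D_m}/a)$. In $r$ we use $\partial G_y=G_y(\partial H_y)G_y$, where the extra resolvent costs a factor $1/\omega$. Every correction is of second order in the quantities $\mu$, $\eta/\Delta$ and $X/\Delta$, each of which is $O(\mu)$. Its derivative is therefore at most $C\sqrt{D_m}\Delta^2(\mu+\mu^2/\epsilon)$, which is $O(\sqrt{D_m}\,\mu\Delta^2)$.

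We arrive at our main result:

$$\frac1\lambda=2\pi T\sum_{\omega>0}{\rm Re}\Big\langle\frac1{\sqrt{(\omega+ipw)^2+\Delta^2}}\Big\rangle+O(\mu^2),\tag{22}$$

$$j=4\pi eN(0)T\cos\frac\phi2\sum_{\omega>0}{\rm Im}\Big\langle\frac{w\,(\omega+ipw)}{\sqrt{(\omega+ipw)^2+\Delta^2}}\Big\rangle+O\big(eN(0)a\Delta^2\mu\sqrt{D_m}\big).\tag{23}$$

The error in Eq. (22) amounts to a relative shift of $T_{c0}$ of order $\epsilon^2$. The error in Eq. (23) is smaller than the coefficient of $\cos(\phi/2)$ by a factor of order $\epsilon^2$. [The entire mesoscopic current of Ref. [2] is of the order of this error term.] We omit both errors below. Zero-temperature formulas are understood as limits of the resulting equations.

Apart from the factor $\cos(\phi/2)$, Eqs. (22) and (23) have the form of the depairing equations of a uniform clean superconductor [12]. The superflow momentum is $p$, and the Fermi velocity is replaced by the miniband velocity $w$. At fixed $t$, the variable $u$ has the density

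$$\frac{\sqrt R}{\pi(1-u^2)\sqrt{D-u^2}},\qquad |u|<\sqrt D.\tag{24}$$

This is Konno's distribution for a quantum walk on a line [13], whose step operator is the matrix $S(q)$. Elementary integration over $q$ gives

$$\langle u^2\rangle_q=1-\sqrt R,\qquad \langle\ln|u|\rangle_q=\ln\frac{\sqrt D}{1+\sqrt R}.\tag{25}$$

For $D\to1$ we recover the bulk theory. For $D\ll1$ each subband becomes a tight-binding band of the type used in Ref. [8], with hopping integral $v\sqrt D/2a$.

We now show that Eq. (22) has at most one solution $\Delta>0$ whenever the density $\rho(w)$ of $w$ is nonincreasing in $|w|$. Such a density is a mixture of uniform ones. If $pw$ is uniform on $(-\delta_1,\delta_1)$, the derivative of each term of the sum with respect to $\Delta^2$ is

$$-\frac1{2\delta_1\Delta^2}\,{\rm Im}\Big[1+\frac{\Delta^2}{(\omega+i\delta_1)^2}\Big]^{-1/2}<0.$$

The right-hand side of Eq. (22) is thus strictly decreasing in $\Delta$, which proves the statement.

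The condition on $\rho$ holds if $|w|$ is convex in $t$ at each $q$. It also holds for the barrier (1) of *any* strength. Indeed, for $y=w/v_0>0$, Eq. (24) gives

$$v_0\rho=\frac Z\pi\int_{t_0}^1\frac{t^2\,dt}{(t^2-y^2)\sqrt{t^4-y^2(t^2+Z^2)}},$$

where $t_0$ is the positive zero of the radicand. Write this as $\int_{t_0}^\infty-\int_1^\infty$. The subtracted term increases with $y$.

In the first term put $t^2=y^2x$ and $\gamma=Z/y$. It becomes

$$\frac\gamma{2\pi}\int_{x_+}^\infty\frac{|h(x)|\,dx}{x-1},\qquad h(x)=\Big(\frac{x}{\gamma^2+x-x^2}\Big)^{1/2},$$

where $x_-<0<x_+$ are the zeros of the denominator of $h$. The function $h$ has cuts $[x_-,0]$ and $[x_+,\infty)$, with ${\rm Im}\,h>0$ on their upper sides. Cauchy's formula for $h(1)=1/\gamma$ transfers the integral to the finite cut. Substituting $x=-z$ and $z(1+z)=\gamma^2\sin^2\theta'$, we get

$$\frac12+\frac1\pi\int_0^{\pi/2}\frac{z^{3/2}}{1+2z}\,\frac{d\theta'}{\sin\theta'}.\tag{26}$$

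This expression increases with $\gamma$ and so decreases with $y$, as required.

For all these barriers the current-phase relation is single-valued. The gap vanishes continuously at the momentum $p_c(T)$ defined by

$$\ln\frac{T_{c0}}T=\Big\langle{\rm Re}\,\psi\Big(\frac12+\frac{ip_cw}{2\pi T}\Big)\Big\rangle-\psi\Big(\frac12\Big),\tag{27}$$

where $\psi$ is the digamma function. If $ap_c<1$, superconductivity disappears at the phase difference $\phi_c=2\arcsin(ap_c)$. If $ap_c>1$, it survives at every $\phi$. The condition $ap_c(T^*)=1$ defines the counterpart of the temperature $T^*$ of Ref. [2].

Three limits are explicit. First, when the gap is only weakly affected, expansion in $p$ gives

$$j=\frac{eN(0)\langle w^2\rangle}{a}\;2\pi T\sum_{\omega>0}\frac{\Delta_0^2}{\Omega^3}\,\sin\phi,\qquad\langle w^2\rangle=v_0^2\int_0^1dt\,t^2\big(1-\sqrt{1-D}\,\big).\tag{28}$$

For $D\ll1$ this coincides with the small-$\kappa$ limit of Eqs. (11) and (12), which were derived independently. It exceeds the AB current by a factor of order $\xi_0/a$. Its temperature dependence is that of the clean superfluid density. The sinusoidal law holds for all $\phi$ only if $D\lesssim(a/\xi_0)^2$, which is much more restrictive than the condition $D\ll\lambda$ of Ref. [2].

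Second, for $\tau=1-T/T_{c0}\ll1$ we expand Eq. (15) to order $\Delta^4$ and find

$$j=\frac{2eN(0)\langle w^2\rangle}{a}\Big(\tau-\tau^*\sin^2\frac\phi2\Big)\sin\phi,\qquad\tau^*=7\zeta(3)\,\frac{\xi_0^2}{a^2}\,\frac{\langle w^2\rangle}{v_0^2},\tag{29}$$

with $j=0$ where the bracket is negative. This has the Lawrence-Doniach form [14], with coefficients valid at any $D$. If $\tau^*\ll1$, then $T^*=T_{c0}(1-\tau^*)$. The current is maximal at

$$\sin^2\frac\phi2=\frac{2\tau}{3\tau^*+2\tau+\sqrt{9\tau^{*2}-4\tau\tau^*+4\tau^2}}.$$

Thus $j_c$ crosses over from $j_c\propto\tau$ for $\tau\gg\tau^*$ to $j_c\propto\tau^{3/2}$ for $\tau\ll\tau^*$.

Third, at $T=0$ the frequency integrals are elementary:

$$\ln\frac{\Delta_0}\Delta=\Big\langle{\rm Re\,arcosh}\frac{p|w|}{\Delta}\Big\rangle,\qquad j=2eN(0)\cos\frac\phi2\,\Big\langle|w|\Big(p|w|-{\rm Re}\sqrt{p^2w^2-\Delta^2}\Big)\Big\rangle,\tag{30}$$

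for $0\le\phi\le\pi$. Let $w_m=\max|w|$. As long as $pw_m\le\Delta_0$, the gap is unchanged and $j=eN(0)\langle w^2\rangle a^{-1}\sin\phi$. Taking $\Delta\to0$ and using Eq. (25), we find

$$p_c(0)=\frac{\Delta_0}{2v_0}\exp\Big[1+\int_0^1dt\,\ln\frac{1+\sqrt R}{\sqrt D}\Big].\tag{31}$$

For the barrier (1) with $D_m\ll1$, this equals $\exp(2)\,\Delta_0/v_0\sqrt{D_m}$. The current can therefore destroy superconductivity even at $T=0$ once $D_m>4.3\,(a/\xi_0)^2$.

For $a\ll\sqrt{D_m}\,\xi_0$ only small $\phi$ are possible. Then $\cos(\phi/2)\to1$ and $j_c$ becomes *independent of $a$*. A lower bound on this limit follows by setting $p=\Delta_0/w_m$. An upper bound follows because the round bracket in Eq. (30) never exceeds $\Delta\le\Delta_0$. Together they give

$$\frac{\langle w^2\rangle}{w_m}\le\frac{j_c}{2eN(0)\Delta_0}\le\langle|w|\rangle.\tag{32}$$

For the barrier (1) with $D_m\ll1$, $j_c$ lies between $1/5$ and $4/3\pi$ times $eN(0)v_0\Delta_0\sqrt{D_m}$. The AB value for the same barrier is $(\pi/8)\,eN(0)v_0\Delta_0D_m$.

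Impurities with $l\gg a$ can be added to the all-orders solution in the standard way [12]. In Eq. (23) one replaces $\omega$ and $\Delta$ by

$$\tilde\omega=\omega+\frac{v_0}{2l}\Big\langle\frac{\tilde\omega+ipw}{Q}\Big\rangle,\qquad\tilde\Delta=\Delta+\frac{v_0}{2l}\Big\langle\frac{\tilde\Delta}{Q}\Big\rangle,\qquad Q=\sqrt{(\tilde\omega+ipw)^2+\tilde\Delta^2},\tag{33}$$

and the gap equation becomes $\Delta=2\pi\lambda T\sum_{\omega>0}\langle\tilde\Delta/Q\rangle$. This extension takes the self-energy to be constant across a layer, and we have not derived an error estimate for it. At small $p$ and $D$ it reproduces the small-$\kappa$ limit of Eqs. (11) and (12).

## IV. Barriers with exchange interaction

We now take clean layers and the barrier $(V+J\sigma_3)\delta(x)$, with $|J|<V/2$. Define

$$\beta\pm b=\arctan\frac{V\pm J}{v}.$$

A spin-up particle and a spin-down hole have transparencies $D_\pm=\cos^2(\beta\pm b)$ and phases $\chi_\pm=p_0ta-\beta\mp b$. Each obeys Eq. (3) with its own parameters, up to an immaterial common sign of $\sqrt R$. In this section $D=1-R=\cos^2\beta$, and $D_m$ is the maximum transparency over both spins.

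The resonant elements now have $A=(v/a)(b-\nu\vartheta)$. The first of Eqs. (18) becomes

$$\sin\vartheta\sin\bar\theta=\sqrt R\,\sin b\cos q\cos\frac\phi2+\sqrt D\cos b\sin q\sin\frac\phi2.$$

Both $\vartheta$ and $\alpha_+-\alpha_-$ remain $O(\mu)$ if we redefine $\mu=\sqrt{D_m}|\sin(\phi/2)|+\max|b|$. For $\mu\le C\epsilon$, the estimates (16), (17), (19) and (20) therefore apply unchanged. The two values of $\nu$ are interchanged by $q\to q+\pi$. We obtain $f=\langle F(\Delta,\delta)\rangle+O(\mu^2\Delta^2)$, with

$$\delta=\frac va\left[b+\frac{b\sqrt R\cos q\cos(\phi/2)+\sqrt D\sin q\sin(\phi/2)}{\sqrt{1-D\cos^2q}}\right].\tag{34}$$

The gap and the current follow by differentiation, as before. The first term in Eq. (34) is the effective exchange field familiar from thin films on magnetic insulators [15]. The terms containing $q$ describe the spin dependence of the miniband width and the Doppler shift.

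When $|\delta|\ll T$, only the second moment enters:

$$\langle\delta^2\rangle=\frac{v_0^2}{a^2}\int_0^1dt\,t^2\left[b^2+\frac{b^2\sqrt R}{1+\sqrt R}\cos^2\frac\phi2+(1-\sqrt R)\sin^2\frac\phi2\right].\tag{35}$$

In the tunnel limit $V\gg|J|$ and $V\gg v_0$, the quantity $b^2$ equals the exchange tunneling probability $D_S=v^2J^2/V^4$ of Ref. [2]. The square bracket reduces to $\frac32D_S+\frac12\sqrt{D_+D_-}\sin^2(\phi/2)$. Hence Eq. (28) holds with $1-\sqrt{1-D}$ replaced by $\frac12\sqrt{D_+D_-}$.

At $\phi=0$, a small shift of the critical temperature is given by

$$1-\frac{T_c}{T_{c0}}=\frac{21}{2}\zeta(3)\,\frac{\xi_0^2}{a^2}\int_0^1dt\,t^2D_S(t).\tag{36}$$

This exceeds the shift in Eq. (22) of Ref. [2] by a factor of order $\lambda(\xi_0/a)^2$.

For larger $D_S$ we use $\delta=(v/a)\,b\,(1+\cos q)$, which is proportional to $t^2$. Since $|\delta|$ is convex in $t$, the uniqueness argument of Sec. III applies. At $T=0$ the gap of the state with $\phi=0$ vanishes continuously when $\langle\ln(2|\delta|/\Delta_0)\rangle=0$, that is, at

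$$D_S(1)=\exp(4)\Big(\frac{a\Delta_0}{v_0}\Big)^2\approx4.3\,\frac{a^2}{\xi_0^2}.\tag{37}$$

The exchange interaction thus destroys this state at a small finite threshold. The exponential law of Ref. [2] has no such threshold.

## V. Summary and conclusions

Equations (21)–(23) give the gap and the current of a clean mesoscopic superlattice to all orders in the transparency. They hold on both sides of $T^*$, and the near constancy of the pair potential inside a layer has been derived rather than assumed. For delta-function barriers of any strength, these equations have a unique solution and the transition to the normal state is continuous. Equation (34) extends the theory to exchange barriers.

The dependence on thickness is the opposite of that predicted in Refs. [2,3]. For tunnel barriers at low temperature, $j_c$ in units of the bulk depairing current is of order

- $D$ for $a\gg\xi_0$;
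- $D\xi_0/a$ for $\sqrt D\,\xi_0\ll a\ll\xi_0$;
- $\sqrt D$ for $a\ll\sqrt D\,\xi_0$.

The limit on miniaturizing stacked junctions inferred in Ref. [2] therefore does not apply. The enhancement is fragile, however. It needs $l\gg a$ and layers that are equal on the scale $p_0^{-1}$. Equations (11), (12) and (14) describe how the first-order coupling returns to the AB value when these conditions fail.

Several questions remain open. We have treated random thicknesses only to first order in $D$, and localization across the layers may become important in higher orders. The case $l\sim a$ with $D\sim1$ is not covered. Finally, we have considered only states that are uniform along the layers and have the same phase difference at every barrier, and we have not studied their stability against other perturbations.

## References

[1] V. Ambegaokar and A. Baratoff, Phys. Rev. Lett. **10**, 486 (1963).

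[2] S. V. Kuplevakhsky, A. V. Naduev, and S. V. Naydenov, arXiv:cond-mat/9810401.

[3] S. V. Kuplevakhsky and S. V. Naydenov, Phys. Rev. B **56**, 2764 (1997); S. V. Kuplevakhsky, S. V. Naydenov, and A. A. Galiautdinov, Phys. Rev. B **56**, 7858 (1997).

[4] S. V. Kuplevakhsky, arXiv:cond-mat/9812277.

[5] A. Brinkman and A. A. Golubov, arXiv:cond-mat/9912109.

[6] A. V. Galaktionov and A. D. Zaikin, arXiv:cond-mat/0112242.

[7] M. Ozana, A. Shelankov, and J. Tobiska, arXiv:cond-mat/0201199.

[8] L. N. Bulaevskii, Sov. Phys. JETP **37**, 1133 (1973); R. A. Klemm, A. Luther, and M. R. Beasley, Phys. Rev. B **12**, 877 (1975); G. B. Arnold and R. A. Klemm, arXiv:cond-mat/0001272.

[9] G. Orso and S. Stringari, arXiv:2311.16709.

[10] G. Watanabe, F. Dalfovo, L. P. Pitaevskii, and S. Stringari, arXiv:1010.4852.

[11] A. F. Andreev, Sov. Phys. JETP **19**, 1228 (1964).

[12] J. Bardeen, Rev. Mod. Phys. **34**, 667 (1962); M. Yu. Kupriyanov and V. F. Lukichev, Sov. J. Low Temp. Phys. **6**, 210 (1980).

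[13] N. Konno, Quantum Inf. Process. **1**, 345 (2002); G. Grimmett, S. Janson, and P. F. Scudo, Phys. Rev. E **69**, 026119 (2004).

[14] W. E. Lawrence and S. Doniach, in *Proceedings of the 12th International Conference on Low Temperature Physics*, edited by E. Kanda (1971), p. 361.

[15] T. Tokuyasu, J. A. Sauls, and D. Rainer, Phys. Rev. B **38**, 8823 (1988).
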